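# Lengths of Closed Geodesics on Isospectral Manifolds with Different Local Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The length spectrum of a closed Riemannian manifold is the set of lengths of its closed geodesics. We prove that two general constructions of isospectral manifolds with different local geometry always preserve it: the torus action method of Gordon and Schueth, and the Sunada method for representation equivalent subgroups of a compact Lie group. No nondegeneracy of the geodesics is assumed. In particular, the isospectral deformations of Gordon and Schueth on spheres and compact Lie groups do not change the length spectrum. We also show that the length spectrum of a two-step nilmanifold is determined by its equivariant Laplace spectrum.

## Introduction

The *length spectrum* $\mathcal L(M)$ of a closed Riemannian manifold $M$ is the set of lengths of its closed geodesics, iterates included. We do not count multiplicities, which are known not to be spectral invariants [G1]. It is an old problem to decide when the spectrum of the Laplacian determines $\mathcal L(M)$; see [Su2] for an account.

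For generic metrics it does, by work of Y. Colin de Verdière [CdV] and of J. Duistermaat and V. Guillemin [DG]. Manifolds that are isospectral by T. Sunada's covering construction [Sun] also have the same length spectrum, but they are locally isometric. Two general methods produce isospectral manifolds which need not be. The first uses torus actions. It was introduced by C. Gordon [G2] and developed by D. Schueth [S3]. The second, due to C. Sutton [Su1], replaces Sunada's finite groups by compact Lie groups.

**Question.** *Do the isospectral manifolds produced by these two methods have the same length spectrum?*

The wave trace formula does not answer this. The closed geodesics in these examples can be degenerate, and the contributions of different families of the same length can have opposite signs. The closest earlier result is due to R. Gornet and M. Mast [GtM]. They computed the length spectrum of two-step nilmanifolds and verified that the isospectral examples then known in that class have the same lengths. We know of no corresponding result for the examples on spheres or compact Lie groups, or for the methods in general.

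We answer the question affirmatively.

**Theorem 1.** *Closed manifolds which are isospectral by the torus action method, in the form given in [S3], have the same length spectrum.*

The precise statement is Theorem 2.7. It applies to the examples on products of spheres and tori in [GGSWW] and [Sz], the simply connected examples in [S1], the left-invariant metrics in [S2], and the metrics on spheres in [G3] and [S3].

Closed subgroups $H_1,H_2$ of a compact Lie group $G$ are *representation equivalent* if $\dim V^{H_1}=\dim V^{H_2}$ for every irreducible representation $V$ of $G$.

**Theorem 2.** *Let $G$ act isometrically on a closed manifold $M$, and let $H_1,H_2$ be representation equivalent subgroups which act freely. Then $M/H_1$ and $M/H_2$ have the same length spectrum.*

This covers the homogeneous examples of [Su1]. It also covers those of J. An, J.-K. Yu and J. Yu [AYY], which are simply connected and not homotopy equivalent.

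For nilmanifolds, a purely spectral hypothesis suffices.

**Theorem 3.** *The length spectrum of a compact two-step Riemannian nilmanifold is determined by the Laplace spectrum together with the action of the central torus on the eigenspaces.*

This includes the pairs constructed in [GW]. The conclusion cannot be strengthened to a conjugacy of the geodesic flows, by the examples of C. Gordon and Y. Mao [GM]. We make no claim about arbitrary isospectral manifolds. Nor do we treat H. Pesce's weaker notion of relative equivalence [P], or, outside Theorem 3, torus actions whose quotients are merely isospectral.

The difficulty in Theorem 1 is the following. The hypothesis matches the two geodesic flows modulo the torus, one rational line of momenta at a time, by maps which need not depend continuously on the line. A closed geodesic may have irrational momentum. Even when its momentum is rational, the matching geodesic closes only up to an element of the torus. We therefore place the geodesic in a compact homogeneous family and study the distribution of these torus elements. By rescaling at nearby rational momenta and averaging over the family, we show that this distribution is the same on both manifolds.

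Section one collects definitions and elementary lemmas. Section two proves Theorem 1, and section three proves Theorems 2 and 3.

## 1. Preliminaries

**1.1 Notation.** For a closed Riemannian manifold $M$, let $\lambda$ be the canonical one-form on $T^*M$, let $E(\xi)=\frac12|\xi|^2$, and let $\Phi^t$ be the geodesic flow. Cartan's formula gives

$$(\Phi^t)^*\lambda=\lambda+t\,dE. \tag{1.1.1}$$

If a compact Lie group acts isometrically on $M$, its momentum map is $J(\xi)(Z)=\xi(Z^*)$, where $Z^*$ is the vector field generated by $Z$. The map $J$ is equivariant and is constant along the flow.

Let $T$ be a torus of positive dimension, with Lie algebra $\mathfrak t$ and weight lattice $\Lambda\subset\mathfrak t^*$. For $m\in\Lambda$ put $\chi_m(\exp Z)=e^{im(Z)}$. For $m\ne0$, let $W_m$ be the subtorus with Lie algebra $\ker m$. If $T$ acts on $M$, then $M_0$ denotes the open set of points with trivial stabilizer.

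In sections one and two, $M$ may have several components, of different dimensions. Objects attached to a second manifold $M'$ carry a prime.

**1.2 Definition.** Let $T$ act isometrically on $M$ and $M'$. We call them *$T$-related* if for each $m\in\Lambda\setminus\{0\}$ there is a $T$-equivariant diffeomorphism $F_m:M\to M'$ whose cotangent lift $\hat F_m=(F_m^{-1})^*$ satisfies

$$E'\circ\hat F_m=E\quad\text{on } J^{-1}(\mathbb Rm). \tag{1.2.1}$$

No compatibility among the maps $F_m$ is required.

**1.3 Example** ([GGSWW]). Fix an inner product on $\mathfrak t^*$. A linear map $j:\mathfrak t^*\to\mathfrak{so}(d)$ defines a metric $g_j$ on $S^{d-1}\times T$ with Hamiltonian

$$E=\tfrac12\,|p-\langle j(\mu)x,\cdot\rangle|^2+\tfrac12|\mu|^2,\qquad p\in T_x^*S^{d-1},\ \mu\in\mathfrak t^*.$$

Suppose that for each $m$ there is $a_m\in O(d)$ with $j'(m)=a_mj(m)a_m^{-1}$. Then $g_j$ and $g_{j'}$ are $T$-related, with $F_m=a_m\times\mathrm{Id}$. There are continuous families of such metrics with varying local geometry.

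**1.4 Lemma.** *If $\xi\in T_x^*M$ has trivial stabilizer in $T$, then $\Phi^t\xi$ lies over $M_0$ for all small $t\neq0$.*

*Proof.* Since $T$ is abelian, the slice theorem shows that the stabilizer of a point near $x$ is contained in the stabilizer $T_x$ of $x$. The Riemannian exponential map at $x$ is $T_x$-equivariant and injective near zero. So the footpoint of $\Phi^t\xi$ has the same stabilizer as $t\xi$. ∎

**1.5 Remark.** The torus action method of [S3] reads as follows. Let $T$ act effectively and isometrically on connected manifolds $M$ and $M'$. Suppose that for each subtorus $W$ of codimension one there is an equivariant, volume preserving diffeomorphism $M\to M'$ which induces an isometry $M_0/W\to M_0'/W$. Then $M$ and $M'$ are isospectral.

Such manifolds are $T$-related. Indeed, $J^{-1}(\mathbb Rm)$ consists of the covectors annihilating the $W_m$-orbits, so the isometry condition is (1.2.1) over $M_0$. At an arbitrary point $x$, the slice theorem shows that covectors with trivial stabilizer are dense in $T_x^*M\cap J^{-1}(\mathbb Rm)$. By Lemma 1.4, each of them is a limit of elements of $J^{-1}(\mathbb Rm)$ lying over $M_0$. Thus (1.2.1) holds everywhere. We will not use the volume condition.

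**1.6 Lemma.** *Let $M$ and $M'$ be $T$-related, and let $\xi\in J^{-1}(\mathbb Rm)$ have trivial stabilizer. Then for each $t$ there is $w(t)\in W_m$ such that*

$$\Phi'^{\,t}(\hat F_m\xi)=w(t)\,\hat F_m(\Phi^t\xi).$$

*Proof.* Work on the flow-invariant open set of covectors with trivial stabilizer. There the momentum map of $W_m$ is a submersion, with zero set $\Sigma=J^{-1}(\mathbb Rm)$. The $T$-invariant function $E'\circ\hat F_m-E$ vanishes on $\Sigma$. Hence its Hamiltonian vector field at $\eta\in\Sigma$ is $Z(\eta)^*$, for a smooth $T$-invariant map $Z:\Sigma\to\ker m$.

Put $w(t)=\exp\int_0^tZ(\Phi^s\xi)\,ds$. Then $w(t)\Phi^t\xi$ is the orbit of $\xi$ under the Hamiltonian flow of $E'\circ\hat F_m$. Since $\hat F_m$ is symplectic and equivariant, the lemma follows. ∎

We also need two facts about compact groups.

**1.7 Lemma.** *A Riemannian manifold with finite volume and finitely many components, complete or not, has compact isometry group.*

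*Proof.* We may assume that the manifold is connected. Its isometry group is then a Lie group which acts properly. Let $U$ be a ball about a point $x$, so small that the closed ball of twice the radius is compact.

Given isometries $a_n$, a maximal disjoint subfamily of the sets $a_nU$ is finite. So infinitely many $a_nU$ meet one fixed $a_kU$. The corresponding points $a_k^{-1}a_nx$ lie in a compact set, and properness gives a convergent subsequence. ∎

**1.8 Lemma.** *Let a compact Lie group $A$ act on $L^2(A,\mathbb R^2)$ by $(c\cdot u)(a)=u(c^{-1}a)$. Let $u$ be smooth, with stabilizer $A_0$. Then*

$$d(c,A_0)\le C\,\|c\cdot u-u\|\quad\text{for all }c\in A,$$

*where $d$ is a bi-invariant Riemannian distance, truncated at $1$.*

*Proof.* The orbit map $A/A_0\to L^2(A,\mathbb R^2)$ is smooth and injective. It is an immersion, because $X\cdot u=0$ implies $\exp(tX)\in A_0$ for all $t$. This gives the inequality near $A_0$. Elsewhere it follows from compactness. ∎

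## 2. Torus Actions

In this section $M$ and $M'$ are $T$-related and $\ell>0$ is fixed. Until Theorem 2.7, we also fix a unit covector $\xi_0$ lying over $M_0$ such that $\Phi^\ell\xi_0\in T\xi_0$.

**2.1 Notation and Remarks.**

(a) Let $\pi:M_0\to B=M_0/T$ be the Riemannian submersion. Each component of $M$ on which $T$ acts effectively contributes one component to $B$, and the others contribute none. Moreover $B$ has finite volume. To see this, cover $M/T$ by the images of finitely many compact slices; on a slice, $\pi$ is distance nonincreasing. Each slice is a ball in a representation of a compact abelian group. Its orbits all meet a fixed linear subspace whose dimension is that of the quotient: make suitable complex weight coordinates real, one for each dimension of the group. Thus $B$ is covered by Lipschitz images of finitely many bounded sets of its own dimension.

By Lemma 1.7, $A=\operatorname{Isom}(B)$ is a compact Lie group. It acts on $Y=T^*B$.

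Since $J^{-1}(0)\subset J^{-1}(\mathbb Rm)$, every $F_m$ induces an isometry $B\to B'$. We identify $B'$ with $B$ by an isometry, to be specified in Proposition 2.4. Then $F_m$ induces an element $a_m\in A$.

(b) Let $\omega$ be the connection form on $M_0$ whose kernel is orthogonal to the orbits. A covector over $M_0$ can be written uniquely as $\pi^*p+\mu\circ\omega$, where $p\in Y$ and $\mu$ is its momentum. Thus

$$T^*M_0/T=Y\times\mathfrak t^*,$$

and we regard $E$ as a function of $(p,\mu)$. If $\xi$ represents $(p,\mu)$ and $\Phi^\ell\xi$ again lies over $M_0$, write $(R(p,\mu),\mu)$ for the class of $\Phi^\ell\xi$. The geodesic may leave $M_0$ in between. The map $R$ is smooth on an open set.

Let $(p_0,\mu_0)$ be the class of $\xi_0$. Then $R(p_0,\mu_0)=p_0$ and $E(p_0,\mu_0)=\frac12$.

(c) Choose a relatively compact, $A$-invariant open set $B_1\subset B$ containing the footpoint of $p_0$. Choose $\rho>0$ smaller than the injectivity radius at all points of $B_1$. Let $\mathcal D$ be the open set of $(p,\mu)$ for which $R(p,\mu)$ is defined and the footpoints $b$ of $p$ and $\bar b$ of $R(p,\mu)$ satisfy $b\in B_1$ and $d(b,\bar b)<\rho$.

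For $(p,\mu)\in\mathcal D$, put $v=\exp_b^{-1}\bar b$. Take a representative $\xi$ with footpoint $x$, and let $y$ be the footpoint of $\Phi^\ell\xi$. Let $y_0$ be the endpoint of the horizontal lift, starting at $x$, of the segment $\exp_b(sv)$, $0\le s\le 1$. Define smooth maps $h:\mathcal D\to T$ and $\Theta:\mathcal D\to\mathbb R$ by

$$y=h(p,\mu)\,y_0,\qquad \Theta(p,\mu)=\ell E(p,\mu)-p(v).$$

They do not depend on the representative, since $T$ is abelian. If $R(p,\mu)=p$, then $\Phi^\ell\xi=h(p,\mu)\xi$ and $\Theta=\ell E$.

We define $R',\mathcal D',h',\Theta'$ in the same way, using the same $B_1$ and $\rho$.

**2.2 Proposition.** *Let $m\in\Lambda\setminus\{0\}$ and $\mu\in\mathbb Rm$.*

(a) *We have $E'(a_mp,\mu)=E(p,\mu)$ and $R'(a_mp,\mu)=a_mR(p,\mu)$. In the second equation, one side is defined exactly when the other is.*

(b) *If $(p,\mu)\in\mathcal D$, then $(a_mp,\mu)\in\mathcal D'$, and*

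$$\Theta'(a_mp,\mu)=\Theta(p,\mu),\qquad \chi_m(h'(a_mp,\mu))=\chi_m(h(p,\mu)).$$

*Proof.* At each point, $m\circ\omega$ is the unique shortest covector of momentum $m$. So (1.2.1) gives

$$F_m^*(m\circ\omega')=m\circ\omega. \tag{2.2.1}$$

Hence $\hat F_m$ takes the class $(p,\mu)$ to $(a_mp,\mu)$. Part (a) now follows from (1.2.1) and Lemma 1.6. It implies the assertions about $\mathcal D'$ and $\Theta'$.

To compute $h'$, use the representative $\hat F_m\xi$. By Lemma 1.6, $y'\in W_mF_m(y)$. By (2.2.1), $F_m$ takes a horizontal curve to a curve along which $\omega'$ has values in $\ker m$. Therefore $y_0'\in W_mF_m(y_0)$. So $h'(a_mp,\mu)\in W_m\,h(p,\mu)$, and $\chi_m$ is trivial on $W_m$. ∎

We write $dh$ for the $\mathfrak t$-valued logarithmic derivative of $h$. The next identity is a form of the first variation formula.

**2.3 Proposition.** *At every $(p,\mu)\in\mathcal D$ with $R(p,\mu)=p$, we have*

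$$\mu\circ dh=d\Theta$$

*on the whole tangent space of $Y\times\mathfrak t^*$. The same holds for $M'$.*

*Proof.* Let $\xi(s)$ be a curve of covectors such that $\xi=\xi(0)$ represents $(p,\mu)$. Use the notation of 2.1(c) along the curve, with dots for derivatives at $s=0$.

Since $v(0)=0$, the vector $\dot y_0-\dot x$ is the horizontal lift of $\dot v$, and the derivative of $p(v)$ is $p(\dot v)$. Also $\Phi^\ell\xi=h(p,\mu)\xi$. Differentiating $y=hy_0$, we obtain

$$(\Phi^\ell\xi)(\dot y)=\xi(\dot y_0)+\mu(h^{-1}\dot h)=\xi(\dot x)+p(\dot v)+\mu(h^{-1}\dot h).$$

By (1.1.1), the left side equals $\xi(\dot x)+\ell\dot E$. Hence $\mu(h^{-1}\dot h)=\dot\Theta$. ∎

Although the elements $a_m$ were chosen independently, they can be controlled modulo a subgroup.

**2.4 Proposition.** *For a suitable identification of $B'$ with $B$, there are a closed subgroup $A_0\subset A$ and a constant $C$ with the following properties.*

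(a) *For all $q\in A_0p_0$,*

$$R(q,\mu_0)=R'(q,\mu_0)=q,\qquad E(q,\mu_0)=E'(q,\mu_0)=\tfrac12.$$

(b) *If $m\in\Lambda\setminus\{0\}$, $\mu\in\mathbb Rm$ and $|\mu-\mu_0|\le1$, then $d(a_m,A_0)\le C|\mu-\mu_0|$.*

*Proof.* Give $Y$ an $A$-invariant Riemannian metric. Applying a cutoff to the squared distance, we obtain a smooth, compactly supported, $A$-invariant function $f:Ap_0\times Y\to[0,1]$ such that $f(p,q)=1$ exactly when $p=q$. Define $u_\mu:A\to\mathbb R^2$ by

$$u_\mu(a)=\Big(E(ap_0,\mu),\ f\big(ap_0,R(ap_0,\mu)\big)\Big),$$

with second entry zero when $R$ is undefined.

The pullback of $f$ to $Ap_0\times T^*M_0$ vanishes unless the footpoint of the covector lies in a fixed compact subset of $M_0$. It therefore extends smoothly by zero to $Ap_0\times T^*M$. Since $\Phi^\ell$ is smooth on $T^*M$, the function $u_\mu(a)$ is smooth in $(a,\mu)$. Define $u_\mu'$ in the same way. By Proposition 2.2(a),

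$$u'_\mu=a_m\cdot u_\mu\qquad(\mu\in\mathbb Rm). \tag{2.4.1}$$

The lines $\mathbb Rm$ have dense union and $A$ is compact. Hence $u'_{\mu_0}=c\cdot u_{\mu_0}$ for some $c\in A$. After changing the identification of $B'$ with $B$ by $c^{-1}$, we have $u'_{\mu_0}=u_{\mu_0}$. Call this function $u$, and let $A_0$ be its stabilizer.

For $a\in A_0$ we have $u(a)=u(e)=(\frac12,1)$. This proves (a). By (2.4.1),

$$\|a_m\cdot u-u\|\le\|u_{\mu_0}-u_\mu\|+\|u'_\mu-u'_{\mu_0}\|=O(|\mu-\mu_0|).$$

Lemma 1.8 now gives (b). ∎

Let $P=A_0p_0$, a compact submanifold of $Y$. Let $\sigma$ and $\sigma'$ be the images in $T$ of the normalized Haar measure of $A_0$ under the maps

$$a\mapsto h(ap_0,\mu_0)\qquad\text{and}\qquad a\mapsto h'(ap_0,\mu_0).$$

Their supports are $h(P,\mu_0)$ and $h'(P,\mu_0)$.

**2.5 Proposition.** *The measures $\sigma$ and $\sigma'$ are equal.*

**2.6 Lemma.** *There are integers $N_k\to\infty$ and weights $m_k\in\Lambda$ such that $m_k-N_k\mu_0\to0$ and $\chi_{m_k}\to1$ uniformly on the supports of $\sigma$ and $\sigma'$.*

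*Proof.* On $P\times\{\mu_0\}$ we have $\Theta=\Theta'=\ell/2$. By Proposition 2.3, the forms $\mu_0\circ dh$ and $\mu_0\circ dh'$ vanish along $P$. Since $P$ is a compact manifold, both supports lie in a finite union $\bigcup_i\tau_i\exp Q$, where $\tau_i\in T$ and $Q$ is a bounded subset of $\ker\mu_0$.

For each positive integer $N$, let $n_N$ be a point of $\Lambda$ nearest to $N\mu_0$. The sequence

$$\big(n_N-N\mu_0,\ (\chi_{n_N}(\tau_i))_i\big)$$

lies in a compact set. Choose a convergent subsequence whose successive gaps tend to infinity, and take differences of consecutive terms. This gives $N_k\to\infty$ and $m_k\in\Lambda$ with $m_k-N_k\mu_0\to0$ and $\chi_{m_k}(\tau_i)\to1$ for all $i$. Finally, for $Z\in Q$, the numbers $m_k(Z)=(m_k-N_k\mu_0)(Z)$ tend to zero uniformly. ∎

*Proof of Proposition 2.5.* Fix $\nu\in\Lambda\setminus\{0\}$, and put

$$N=N_k,\qquad m=m_k+\nu,\qquad \mu=m/N.$$

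Then $m\neq0$ for large $k$, and $m-N\mu_0$ is bounded. In particular $\mu-\mu_0=O(1/N)$. Consider the functions

$$\Psi(p)=\chi_m(h(p,\mu))\,e^{-iN\Theta(p,\mu)},\qquad \Psi'(p)=\chi_m(h'(p,\mu))\,e^{-iN\Theta'(p,\mu)}.$$

We claim that, uniformly for $q\in P$ and for $p$ at distance $O(1/N)$ from $q$,

$$\Psi(p)=e^{-iN\ell/2}\chi_m(h(q,\mu_0))+O(1/N), \tag{2.5.1}$$

and likewise for $\Psi'$.

For large $k$, the points $(p,\mu)$ lie in a fixed compact neighborhood of $P\times\{\mu_0\}$ in $\mathcal D$. In one of finitely many charts, write $\delta=(p-q,\mu-\mu_0)$. Then $h(p,\mu)=h(q,\mu_0)\exp Z$ with $Z=dh(\delta)+O(N^{-2})$, where derivatives are taken at $(q,\mu_0)$. Using Proposition 2.3, we get

$$
\begin{aligned}
m(Z)&=N\mu_0(dh(\delta))+O(1/N)\\
&=N\,d\Theta(\delta)+O(1/N)\\
&=N\big(\Theta(p,\mu)-\ell/2\big)+O(1/N).
\end{aligned}
$$

This proves (2.5.1). The proof for $\Psi'$ is identical.

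By Proposition 2.4(b), there is $c_m\in A_0$ with $d(a_m,c_m)=O(1/N)$. By Proposition 2.2(b), $\Psi(ap_0)=\Psi'(a_map_0)$ for all $a\in A_0$. Apply (2.5.1) on the left with $q=ap_0$, and on the right with $q=c_map_0$. The result is

$$\chi_m\big(h(ap_0,\mu_0)\big)=\chi_m\big(h'(c_map_0,\mu_0)\big)+O(1/N),$$

uniformly in $a\in A_0$. Integration over $A_0$ removes $c_m$:

$$\int_T\chi_{m_k}\chi_\nu\,d\sigma=\int_T\chi_{m_k}\chi_\nu\,d\sigma'+O(1/N_k).$$

Let $k\to\infty$. By Lemma 2.6, $\int\chi_\nu\,d\sigma=\int\chi_\nu\,d\sigma'$. Thus the two probability measures have the same Fourier coefficients. ∎

We can now prove Theorem 1 in a sharper form.

**2.7 Theorem.** *Let $M$ and $M'$ be $T$-related, and let $\ell>0$ and $\tau\in T$. If a unit covector $\xi\in T^*M$ satisfies $\Phi^\ell\xi=\tau\xi$, then there is a unit covector $\xi'\in T^*M'$ such that*

$$\Phi'^{\,\ell}\xi'=\tau\xi',\qquad J'(\xi')=J(\xi).$$

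*In particular, $\mathcal L(M)=\mathcal L(M')$.*

*Proof.* Suppose first that $\xi$ has trivial stabilizer. By Lemma 1.4, we may move $\xi$ along its orbit so that it lies over $M_0$. Take $\xi_0=\xi$. Then $\tau=h(p_0,\mu_0)$ belongs to the support of $\sigma$. By Proposition 2.5, $\tau=h'(q,\mu_0)$ for some $q\in P$. By Proposition 2.4(a) and 2.1(c), any representative $\xi'$ of $(q,\mu_0)$ has the required properties.

In general, let $S$ be the stabilizer of $\xi$. The fixed point sets $M^S$ and $M'^S$ are closed, totally geodesic submanifolds, and each $F_m$ maps one onto the other. Restriction identifies the $S$-fixed covectors of $M$ with $T^*(M^S)$, and similarly for $M'$. These identifications respect the Hamiltonians, the flows, the momenta and the maps $\hat F_m$.

If $S=T$, all these covectors have momentum zero. Then $F_m$ restricts to an isometry $M^S\to M'^S$, and we take $\xi'=\hat F_m\xi$.

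If $S\ne T$, then $T/S$ is a torus of positive dimension whose weight lattice is contained in $\Lambda$. Hence $M^S$ and $M'^S$ are $T/S$-related. The covector $\xi$ has trivial stabilizer in $T/S$, so the first case applies.

Taking $\tau=1$ gives $\mathcal L(M)\subset\mathcal L(M')$. The hypothesis is symmetric, so equality holds. ∎

For the metrics of Example 1.3, the theorem also controls homotopy classes.

**2.8 Corollary.** *Let $g_j$ and $g_{j'}$ be as in Example 1.3, with $d\ge3$. In each free homotopy class of $S^{d-1}\times T$, the closed geodesics of the two metrics have the same set of lengths.*

*Proof.* Write $T=\mathfrak t/L$, so that the free homotopy classes are the elements of $L$. Let $g_j$ have a closed geodesic of length $\ell$ in the class $\gamma$. For a positive integer $n$, put $T_n=\mathfrak t/nL$. The lifted metrics on $S^{d-1}\times T_n$ are $T_n$-related.

Apply Theorem 2.7 with $\tau=\gamma+nL$. We obtain a closed geodesic of $g_{j'}$ of length $\ell$ whose class lies in $\gamma+nL$. Only finitely many classes contain loops of length $\ell$, so for large $n$ this class is $\gamma$. ∎

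## 3. Two Further Classes of Isospectral Manifolds

This section proves the following two results.

**3.1 Theorem.** *Let a compact Lie group $G$ act isometrically on a closed manifold $M$. Let $H_1,H_2$ be representation equivalent closed subgroups which act freely. Then $\mathcal L(M/H_1)=\mathcal L(M/H_2)$ for the submersion metrics.*

Sutton's isospectrality theorem [Su1] also assumes that the orbits of the $H_i$ are minimal. That assumption is not needed here.

For the second result, let $N$ be a simply connected two-step nilpotent Lie group with a left-invariant metric, and let $\Gamma$ be a cocompact discrete subgroup. Let $\mathfrak z$ be a central subspace of the Lie algebra $\mathfrak n$ which contains $[\mathfrak n,\mathfrak n]$, and in which $L=\mathfrak z\cap\log\Gamma$ is a lattice. For instance, $\mathfrak z$ may be the center or the derived algebra.

The torus $T=\mathfrak z/L$ acts isometrically on $M=\Gamma\backslash N$. The *equivariant spectrum* of $M$ assigns to each $m\in\Lambda$ the spectrum of the Laplacian on the functions which transform by $\chi_m$.

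**3.2 Theorem.** *If two such nilmanifolds have the same equivariant spectrum under some isomorphism of their tori, then they have the same length spectrum.*

We begin with Theorem 3.1. Identify $\mathfrak g^*$ with $\mathfrak g$ by an $\operatorname{Ad}(G)$-invariant inner product. For a closed subgroup $H$, put

$$\Sigma(H)=\{(xhx^{-1},\operatorname{Ad}_x\eta):\ x\in G,\ h\in H,\ \eta\perp\mathfrak h,\ \operatorname{Ad}_h\eta=\eta\}.$$

The part of the next proposition lying over the identity element follows from the known description of wave front sets and asymptotic supports of representations; see [KV] and [Ho]. We need it over every element of $G$.

**3.3 Proposition.** *If $H_1$ and $H_2$ are representation equivalent, then $\Sigma(H_1)=\Sigma(H_2)$.*

*Proof.* By the Peter–Weyl theorem, every continuous class function on $G$ has the same average over $H_1$ as over $H_2$.

Fix $g\in G$. Let $K$ be its centralizer, with Lie algebra $\mathfrak k$, and let $U$ be a small ball about zero in $\mathfrak k$. By the slice theorem, the map $(x,X)\mapsto xge^Xx^{-1}$ identifies $G\times_KU$ with a neighborhood of the conjugacy class of $g$. So each $K$-invariant $\alpha\in C_c^\infty(U)$ defines a smooth class function $\varphi_\alpha$, supported in that neighborhood, with $\varphi_\alpha(ge^X)=\alpha(X)$.

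Let $H$ be either subgroup, and apply the slice theorem also to its conjugation action on itself. If $h\in H$ is $G$-conjugate to $g$, then every nearby element of $H$ is $H$-conjugate to $he^X$, for some small $X\in\mathfrak h$ fixed by $\operatorname{Ad}_h$. This element is $G$-conjugate to $g$ only if $X=0$. By compactness, the class of $g$ therefore meets $H$ in finitely many $H$-classes, possibly none. Choose representatives $x_igx_i^{-1}$, and put

$$V_i=\mathfrak k\cap\operatorname{Ad}_{x_i}^{-1}\mathfrak h.$$

Take $U$ small enough for both subgroups. Integration in the slice coordinates of $H$ then gives

$$\int_H\varphi_\alpha=\sum_i\int_{V_i}\alpha(X)\,w_i(X)\,dX, \tag{3.3.1}$$

where the $w_i$ are smooth positive functions on $V_i\cap U$, independent of $\alpha$.

Let $V_i^\perp$ be the orthogonal complement of $V_i$ in $\mathfrak k$. The space $\operatorname{Ad}_{x_i}^{-1}\mathfrak h$ is $\operatorname{Ad}_g$-invariant. So a vector of $\mathfrak k$ is orthogonal to it exactly when the vector lies in $V_i^\perp$. Moreover, every $x$ with $xgx^{-1}\in H$ lies in one of the sets $Hx_iK$. Hence

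$$\{\eta:(g,\eta)\in\Sigma(H)\}=\bigcup_i\operatorname{Ad}(K)V_i^\perp. \tag{3.3.2}$$

This is a finite union of closed cones.

Suppose that $\eta_0$ belongs to this union for $H_1$ but not for $H_2$. Choose a $K$-invariant function $f\ge0$ in $C_c^\infty(\mathfrak k)$ with $f(\eta_0)>0$. Arrange that its support misses each of the cones, for either subgroup, which does not contain $\eta_0$. Choose a $K$-invariant $\psi\in C_c^\infty(U)$ with $\psi(0)=1$, and put

$$\alpha_s(X)=\psi(X)\int_{\mathfrak k}f(\eta/s)\,e^{i\langle\eta,X\rangle}\,d\eta,\qquad s\geq 1.$$

With $c_i=\dim V_i^\perp$, the $i$-th term of (3.3.1) becomes

$$s^{c_i}\int_{V_i}\beta_i(\eta)\int_{V_i^\perp}f(\eta/s+\zeta)\,d\zeta\,d\eta,\qquad \beta_i(\eta)=\int_{V_i}\psi w_i\,e^{i\langle\eta,X\rangle}dX.$$

Here $\beta_i$ is a Schwartz function whose integral is $(2\pi)^{\dim V_i}w_i(0)>0$.

If the $i$-th cone contains $\eta_0$, then $\int_{V_i^\perp}f>0$. By dominated convergence, the term divided by $s^{c_i}$ has a positive limit as $s\to\infty$. If the cone does not contain $\eta_0$, the inner integral vanishes unless $|\eta|\ge\varepsilon s$, for some fixed $\varepsilon>0$. The term then tends to zero.

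Thus the average of $\varphi_{\alpha_s}$ over $H_2$ tends to zero, while its average over $H_1$ does not. This contradiction, together with symmetry, proves the proposition. ∎

*Proof of Theorem 3.1.* Geodesics of $M/H_i$ lift to geodesics of $M$ whose momentum is orthogonal to $\mathfrak h_i$. So $\ell\in\mathcal L(M/H_1)$ exactly when there are a unit covector $\xi$ and an element $h\in H_1$ with $J(\xi)\perp\mathfrak h_1$ and $\Phi^\ell\xi=h\xi$.

Conservation of momentum gives $\operatorname{Ad}_hJ(\xi)=J(\xi)$. Hence $(h,J(\xi))\in\Sigma(H_1)$. By Proposition 3.3, there is $x\in G$ such that $xhx^{-1}\in H_2$ and $J(x\xi)\perp\mathfrak h_2$. Since $\Phi^\ell(x\xi)=(xhx^{-1})x\xi$, we conclude that $\ell\in\mathcal L(M/H_2)$. The reverse inclusion follows by symmetry. ∎

We turn to nilmanifolds.

**3.4 Notation.** Write $\mathfrak n=\mathfrak v\oplus\mathfrak z$ orthogonally, and identify $\mathfrak z$ with $\mathfrak z^*$. Define $j:\mathfrak z\to\mathfrak{so}(\mathfrak v)$ by

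$$\langle j(\mu)x,y\rangle=\langle\mu,[x,y]\rangle.$$

The projection $\mathcal M$ of $\log\Gamma$ to $\mathfrak v$ is a lattice, and $[\mathcal M,\mathcal M]\subset L$. For $v\in\mathcal M$, choose $z_v\in\mathfrak z$ with $\exp(v+z_v)\in\Gamma$. Let $C_v\subset T$ be the image of $z_v+[v,\mathfrak v]$. Since $[v,\mathfrak v]$ is spanned by elements of $L$, the set $C_v$ is a coset of a subtorus.

**3.5 Lemma.** *The equivariant spectrum determines*

(a) *the inner product on $\mathfrak z$;*

(b) *the characteristic polynomial of $j(\mu)$ for every $\mu\in\mathfrak z$;*

(c) *the set of pairs $(|v|,C_v)$, for $v\in\mathcal M$.*

*Proof.* Let $d=\dim\mathfrak v$. On functions on $N$ which transform by $\chi_m$, the Laplacian is $|m|^2$ plus the magnetic Laplacian on $\mathfrak v$ with constant field $j(m)$. By Mehler's formula, its heat kernel is $\kappa_t(n^{-1}n')$, where

$$\kappa_t(\exp(x+z))=(4\pi t)^{-d/2}e^{-t|m|^2}D_m(t)\,e^{-im(z)}e^{-Q_t(x)},\qquad D_m(t)=\prod_k\frac{t\theta_k}{\sinh t\theta_k}.$$

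Here $\pm i\theta_k$ are the nonzero eigenvalues of $j(m)$, with multiplicity. The quadratic form $Q_t$ is positive definite and equals $|x|^2/4t$ on $\ker j(m)$.

To obtain the trace on $M$, sum over $\Gamma/\exp L$ and integrate over $x\in\mathfrak v/\mathcal M$. We have

$$\exp(-x)\exp(v+z_v)\exp(x)=\exp(v+z_v+[v,x]).$$

The function $e^{-im([v,x])}$ is a character of $\mathfrak v/\mathcal M$, trivial exactly when $j(m)v=0$. So the heat trace in weight $m$ is

$$\operatorname{vol}(\mathfrak v/\mathcal M)\,(4\pi t)^{-d/2}e^{-t|m|^2}D_m(t)\sum_{v\in\mathcal M,\ j(m)v=0}e^{-im(z_v)}e^{-|v|^2/4t}. \tag{3.5.1}$$

As $t\to0$, the last sum is $1$ up to an exponentially small error. The trace therefore determines $d$, the volume, and the Taylor series of $-t|m|^2+\log D_m(t)$. The linear term of this series gives $|m|^2$. The even terms give all the power sums of the $\theta_k^2$. Since a polynomial on $\mathfrak z^*$ is determined by its values on $\Lambda$, we obtain (a) and (b).

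The last sum in (3.5.1) is now determined as well. Its coefficient of $e^{-r^2/4t}$ is the $m$-th Fourier coefficient of the measure $\sum_{|v|=r}\sigma_v$, where $\sigma_v$ is the invariant probability measure on $C_v$. Such measures on distinct cosets of subtori are mutually singular. Hence their sum determines the cosets which occur, and (c) follows. ∎

For $\mu\in\mathfrak z$ and $\theta>0$, put $\mathfrak v_{\mu,\theta}=\ker(j(\mu)^2+\theta^2)$. On this space define a quadratic map with values in $\mathfrak z$ by

$$q_{\mu,\theta}(u)=[\,j(\mu)^{-1}u,\ u\,].$$

The image of the unit sphere is a joint numerical range and need not be convex. We recover it as the support of the associated measure, which is studied in [GS] and [GZ].

**3.6 Lemma.** *The characteristic polynomials of the maps $j(\nu)$, $\nu\in\mathfrak z$, determine the image under $q_{\mu,\theta}$ of the unit sphere of $\mathfrak v_{\mu,\theta}$.*

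*Proof.* The map $u\mapsto w=(u-i\theta^{-1}j(\mu)u)/\sqrt2$ is a real linear isometry from $\mathfrak v_{\mu,\theta}$ onto the $\theta$-eigenspace of the Hermitian operator $-ij(\mu)$. Let $S_\nu$ be the compression of $-ij(\nu)$ to this eigenspace. Expanding the Hermitian product gives

$$\theta\,\langle\nu,q_{\mu,\theta}(u)\rangle=\langle S_\nu w,w\rangle.$$

By first-order perturbation theory for Hermitian matrices [K, Chapter II], the eigenvalues of $-ij(\mu+s\nu)$ near $\theta$ are $\theta+s\epsilon+o(s)$, where $\epsilon$ runs through the eigenvalues of $S_\nu$ with multiplicity. So the characteristic polynomials determine $S_\nu$ up to unitary conjugacy, separately for each $\nu$.

They therefore determine the average of $e^{i\langle S_\nu w,w\rangle/\theta}$ over the unit sphere. As a function of $\nu$, this average is the Fourier transform of the image of the spherical measure under $q_{\mu,\theta}$. The support of that measure is the set in question. ∎

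*Proof of Theorem 3.2.* By [E], the geodesic $\gamma(t)=\exp(x(t)+z(t))$ of $N$ which starts at the identity with velocity $u+\mu\in\mathfrak v\oplus\mathfrak z$ satisfies

$$\dot x=e^{tj(\mu)}u,\qquad \dot z=\mu+\tfrac12[x,\dot x].$$

Its left-trivialized velocity is $\dot x+\mu$. Thus a translate $n\gamma$ projects to a closed geodesic of period $\ell$ exactly when

$$e^{\ell j(\mu)}u=u\qquad\text{and}\qquad n\gamma(\ell)n^{-1}\in\Gamma.$$

The first condition says that $u=u_0+\sum_\theta u_\theta$, where $j(\mu)u_0=0$, $u_\theta\in\mathfrak v_{\mu,\theta}$, and the sum is over $\theta>0$ with $\ell\theta\in2\pi\mathbb Z$. In that case, put $y(t)=\sum_\theta j(\mu)^{-1}e^{tj(\mu)}u_\theta$. Then

$$x(t)=tu_0+y(t)-y(0),\qquad x(\ell)=\ell u_0.$$

Modulo $[u_0,\mathfrak v]$, we have $\int_0^\ell[x,\dot x]\,dt\equiv\int_0^\ell[y,\dot y]\,dt$. In the last integral, terms with two different frequencies integrate to zero. The term of frequency $\theta$ is constant and equals $q_{\mu,\theta}(u_\theta)$. Therefore

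$$z(\ell)\equiv\ell\Big(\mu+\tfrac12\sum_\theta q_{\mu,\theta}(u_\theta)\Big)\pmod{[u_0,\mathfrak v]}.$$

The conjugacy class of $\exp(v+z)$ in $N$ is $\exp(v+z+[v,\mathfrak v])$. It follows that $\ell\in\mathcal L(M)$ if and only if there are $v\in\mathcal M$, $\mu\perp[v,\mathfrak v]$, and vectors $u_\theta\in\mathfrak v_{\mu,\theta}$ with $\ell\theta\in2\pi\mathbb Z$, such that

$$\frac{|v|^2}{\ell^2}+|\mu|^2+\sum_\theta|u_\theta|^2=1,\qquad \ell\Big(\mu+\tfrac12\sum_\theta q_{\mu,\theta}(u_\theta)\Big)+L\ \in\ C_v.$$

The space $[v,\mathfrak v]$ is the tangent space of $C_v$. So these conditions involve only the inner product on $\mathfrak z$, the pairs $(|v|,C_v)$, and the possible values of the pairs $(|u_\theta|^2,q_{\mu,\theta}(u_\theta))$. By Lemmas 3.5 and 3.6, all of these are determined by the equivariant spectrum. ∎
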